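\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\HKR}{\mathrm{HKR}}

\begin{document}

\title{Formality with coefficients through a square-zero extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a Lie algebroid over a manifold $X$ and let $M$ be a module over
$E$. Chemla proved that the $E$-polyvector fields and the
$E$-polydifferential operators with values in $M$ are quasi-isomorphic
$L_\infty$-modules over the $E$-polyvector fields. We give a short proof in
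which no construction is performed on $L_\infty$-modules. We build a
formality morphism with coefficients in any commutative algebra on which $E$
acts, naturally in that algebra, and we evaluate it on the square-zero
extension $\cO_X\oplus M$. The construction uses jets and one explicit
homotopy. Its only deep ingredient is Kontsevich's local theorem.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a smooth manifold with structure sheaf $\cO$, and $E$ is a
Lie algebroid of rank $r$ over $X$. It carries two sheaves of differential
graded Lie algebras (DGLAs): the sheaf $T={}^ET_{poly}$ of $E$-polyvector
fields and the sheaf $D={}^ED_{poly}$ of $E$-polydifferential operators.
Kontsevich \cite{Ko} for $E=TX$, and then Calaque \cite{C} for every $E$,
constructed an $L_\infty$-quasi-isomorphism $\Upsilon:\Gamma(T)\to\Gamma(D)$.

Now let $M$ be any sheaf of left modules over the enveloping algebra of $E$.
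Then $T(M)=M\otimes_\cO T$ is a $T$-module and $D(M)=M\otimes_\cO D$ is a
$D$-module. Through $\Upsilon$, the space $\Gamma(D(M))$ becomes an
$L_\infty$-module over $\Gamma(T)$. Our purpose is to reprove the following
result of Chemla \cite[Theorem 3.4.1]{Ch}.

\medskip
\noindent{\bf Theorem \ref{main}.}
{\it The Hochschild--Kostant--Rosenberg map $\Gamma(T(M))\to\Gamma(D(M))$
extends to a quasi-isomorphism of $L_\infty$-modules over $\Gamma(T)$.}
\medskip

The proof in \cite{Ch} goes through Calaque's construction a second time, with
a module attached at each step. We let the coefficients be an \emph{algebra}
$A$ on which $E$ acts. Then $T(A)$ and $D(A)$ are DGLAs depending functorially
on $A$, and we use this functoriality twice.

\begin{itemize}
\item For $A=\cO\oplus M$ with $M^2=0$, these DGLAs are $T\ltimes T(M)$ and
$D\ltimes D(M)$. A formality morphism that is natural in $A$ therefore contains
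the required morphism of modules.
\item The jets of $A$ form another algebra of coefficients, to which
Kontsevich's formula applies. A single $\cO$-linear homotopy contracts their de
Rham complex onto $A$. Tensoring it with $D$ gives the only resolution whose
exactness we need.
\end{itemize}

Several parts of the earlier proof then disappear: the verification of the
module axioms, the torsion-free connection and Fedosov's iteration, the
computation of brackets and actions on flat sections, the spectral sequences,
and the twisting and inversion of morphisms of $L_\infty$-modules. Calaque's
theorem is reproved on the way. We use his construction only in Section
\ref{compare}, to see that our result applies to his own morphism $\Upsilon$.
Some such check is necessary, because the theorem fails for an arbitrary
formality morphism (Section \ref{appl}).

Many of our tools are borrowed. Globalization by a flat connection comes from
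\cite{Fe,Ko,CFT}. Twisting Kontsevich's morphism by the connection form, and
then correcting it one arity at a time, is Dolgushev's method \cite{D1}, which
Calaque adapted to Lie algebroids \cite{C}. The description of fiberwise
operators by jets is taken from Calaque and Van den Bergh \cite[\S4]{CV}, who
build on Yekutieli \cite{Y}. Their paper is the closest to ours. It proves, by
means of coordinate spaces, a formality theorem in the homotopy category of
sheaves of DGLAs on a ringed site; we do not use that theorem. Encoding a module
in a semi-direct product is classical \cite{LM}. The comparison map of Section
\ref{compare} is of the kind used in \cite{CDH}, and contractions of Fedosov
resolutions appear for instance in \cite{SX}. What we add is the reduction of
Chemla's theorem to naturality in $A$, and a short construction having this
naturality.

\medskip
\noindent{\bf Notation.}
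The symbol $\otimes$ means $\otimes_\cO$, repeated indices are summed, and
$\Gamma$ denotes global sections, taken degree by degree. We need three standard
facts on an $L_\infty$-morphism $F=(F_n)_{n\ge1}$ between DGLAs $\fg$ and $\fh$;
see \cite[\S2]{D2} and \cite[\S\S2, 3.1]{KS}. They apply equally to sheaves.

If $\fg$ has zero differential, the equations defining $F$ are
\begin{equation}\label{linf}
d_\fh F_n(x_1,\dots,x_n)=\sum_{i<k}\pm F_{n-1}([x_i,x_k],\dots)
+\sum\pm[F_{|I|}(x_I),F_{|I'|}(x_{I'})],
\end{equation}
where the last sum is over the partitions of $\{1,\dots,n\}$ into two non-empty
sets $I,I'$.

The $L_\infty$-morphisms are the Maurer--Cartan elements of the convolution DGLA
$\prod_{n\ge1}\mathrm{Hom}(S^n(\fg[1]),\fh)$. An element $g=(g_n)$ of degree $0$
acts on them by
$e^g\cdot F=F-\sum_{k\ge0}\frac{(\mathrm{ad}\,g)^k}{(k+1)!}(dg+[F,g])$, and one
says that $e^g\cdot F$ is \emph{homotopic} to $F$. If $\fg$ has zero differential
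and $g_k=0$ for $k<n$, then
\begin{equation}\label{gauge}
(e^g\cdot F)_k=F_k\quad(k<n),\qquad (e^g\cdot F)_n=F_n-d_\fh g_n .
\end{equation}

Finally, suppose that $F$ preserves complete decreasing filtrations, and let $B$
be a Maurer--Cartan element of $\fg$ of positive filtration. Then
$\tilde B=\sum_{k\ge1}\frac1{k!}F_k(B^k)$ is a Maurer--Cartan element of $\fh$,
and
\begin{equation}\label{twist}
F^B_n(x_1,\dots,x_n)=\sum_{k\ge0}\frac1{k!}F_{n+k}(B^k,x_1,\dots,x_n)
\end{equation}
defines an $L_\infty$-morphism from $(\fg,d_\fg+[B,-])$ to
$(\fh,d_\fh+[\tilde B,-])$.

\section{Recollections}

\subsection{Lie algebroids and algebras of coefficients}

Let $U$ be the sheaf of enveloping algebras of $E$, denoted $D(E)$ in \cite{Ch}.
We regard it as a left $\cO$-module. It acts on $\cO$ through the anchor. It has
a cocommutative coproduct $\Delta(P)=P^{(1)}\otimes P^{(2)}$, which is
multiplicative and for which the sections of $E$ are primitive. One has
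$Pf=P^{(1)}(f)\,P^{(2)}$ for $f\in\cO$.

Let $e_1,\dots,e_r$ be a local frame of $E$, with dual frame
$\theta^1,\dots,\theta^r$. By Rinehart's Poincar\'e--Birkhoff--Witt theorem
\cite{R}, the monomials $e^\alpha=e_1^{\alpha_1}\cdots e_r^{\alpha_r}$ form a
local basis of $U$. They satisfy
\begin{equation}\label{pbw}
\Delta\Bigl(\frac{e^\alpha}{\alpha!}\Bigr)=
\sum_{\beta+\gamma=\alpha}\frac{e^\beta}{\beta!}\otimes\frac{e^\gamma}{\gamma!}.
\end{equation}
A \emph{splitting} is an $\cO$-linear map $s:U\to E$ with $s(1)=0$ and
$s|_E=\mathrm{id}$. Splittings exist locally, hence globally by a partition of
unity.

\begin{definition}
An $E$-algebra is a sheaf $A$ of commutative unital $\cO$-algebras whose
$\cO$-module structure is extended to a left $U$-module structure, in such a way
that $E$ acts by derivations.
\end{definition}

In an $E$-algebra one has $P(ab)=P^{(1)}(a)\,P^{(2)}(b)$.

\subsection{The sheaves of DGLAs $T(A)$ and $D(A)$}\label{TD}

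Put $T^k=\wedge^{k+1}E$ and $D^k=U^{\otimes(k+1)}$ for $k\ge-1$. For a
$U$-module $M$, put $T(M)=M\otimes T$ and $D(M)=M\otimes D$. We abbreviate
$m\otimes P$ to $mP$.

If $A$ is an $E$-algebra, then $A\otimes E$ is a Lie--Rinehart algebra over $A$,
with bracket $[a\xi,b\eta]=ab[\xi,\eta]+a\,\xi(b)\eta-b\,\eta(a)\xi$ and
enveloping algebra $A\otimes U$. So $T(A)$ and $D(A)$ are its usual DGLAs of
polyvector fields and polydifferential operators \cite[\S4.2]{CV}. The first has
the Schouten bracket and zero differential. The bracket of the second is the
graded commutator of
\begin{equation}\label{bullet}
\begin{split}
(aP)\bullet(bQ)=\sum_{i=0}^{p}(-1)^{iq}\,a\,P_i^{(0)}(b)\;
&P_0\otimes\dots\otimes P_{i-1}\otimes P_i^{(1)}Q_0\otimes\cdots\\
&\cdots\otimes P_i^{(q+1)}Q_q\otimes P_{i+1}\otimes\dots\otimes P_p,
\end{split}
\end{equation}
where $P=P_0\otimes\dots\otimes P_p$, $Q=Q_0\otimes\dots\otimes Q_q$, and the
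superscripts denote the iterated coproduct. Its differential
$\partial=[1\otimes1,-]$ satisfies $\partial(aP)=a\,\partial P$. Both DGLAs are
functorial in $A$. With the Koszul sign rule, the same formulas apply to a
differential graded $E$-algebra.

\section{Main results}

From now on $M$ is an arbitrary left $U$-module.

\subsection{The modules $T(M)$ and $D(M)$}\label{modules}

Give $\cO\oplus M$ the product $(f,m)(f',m')=(ff',fm'+f'm)$. It is an
$E$-algebra, and
\[
T(\cO\oplus M)=T\oplus T(M),\qquad D(\cO\oplus M)=D\oplus D(M).
\]
In each sum the first term is a sub-DGLA and the second is an abelian ideal.
Hence $T(M)$ is a $T$-module and $D(M)$ is a differential graded $D$-module.

These are the structures of \cite[\S\S3.1, 3.2]{Ch}. Indeed, the first action
extends $[\xi,m]=\xi m$ and $[f,m]=0$ by the Leibniz rule in each variable. The
second is given by (\ref{bullet}) with $(a,b)=(1,m)$ and $(a,b)=(m,1)$. These are
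the formulas by which the actions are defined there.

\subsection{The Hochschild--Kostant--Rosenberg theorem}

Define $\HKR:T(M)\to D(M)$ by
\[
\HKR(m\,\xi_1\wedge\dots\wedge\xi_n)=\frac1{n!}\sum_{\tau\in S_n}
\mathrm{sgn}(\tau)\,m\,\xi_{\tau(1)}\otimes\dots\otimes\xi_{\tau(n)}.
\]
The signs in the Schouten bracket are normalized so that this map is the first
coefficient of Kontsevich's morphism; see \cite{AMM}. Another convention inserts
$(-1)^{n(n-1)/2}$ here, as in \cite{CV}. Our arguments are the same for both.

\begin{proposition}\label{hkr}
The map $\HKR:\Gamma(T(M))\to\Gamma(D(M))$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}[Proof of the proposition]
Let $V$ be the real span of a local frame. By (\ref{pbw}), the coalgebra $U$ is
locally $\cO\otimes_\R S(V)$, and $\partial$ involves only $\Delta$ and $1$. So
$\HKR$ is locally the tensor product over $\R$ of $M$ with the antisymmetrization
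map from $\wedge V$ to the cobar complex of $S(V)$. The latter map is a
quasi-isomorphism: this is the graded dual of the classical equality
$\mathrm{Tor}^{S(V^*)}(\R,\R)=\wedge V^*$. The cone of $\HKR$ is thus an exact
complex of $\cO$-modules, bounded below. Such sheaves are fine, so the cone stays
exact on global sections.
\end{proof}

\subsection{Main statement}\label{statement}

\begin{theorem}\label{main}
Let $\Upsilon:\Gamma(T)\to\Gamma(D)$ be Calaque's $L_\infty$-quasi-isomorphism,
for any of the choices made in its construction. For every left $U$-module $M$
there is a quasi-isomorphism $\cV=(\cV_n)_{n\ge0}$ of $L_\infty$-modules over
$\Gamma(T)$, from $\Gamma(T(M))$ to $\Gamma(D(M))$, with $\cV_0=\HKR$.
\end{theorem}

The substance of the proof is the following statement, in which no module occurs.

\begin{theorem}\label{natural}
Each splitting $s$ determines $L_\infty$-morphisms of sheaves
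$\Upsilon^A:T(A)\to D(A)$, natural in the $E$-algebra $A$, with
$\Upsilon^A_1=\HKR$.
\end{theorem}

To return to modules, we use the automorphism $\sigma(f,m)=(f,2m)$ of the
$E$-algebra $\cO\oplus M$.

\begin{lemma}\label{weights}
Let $G:\Gamma(T(\cO\oplus M))\to\Gamma(D(\cO\oplus M))$ be an $L_\infty$-morphism
commuting with $\sigma$. Then $G$ restricts to an $L_\infty$-morphism
$\Upsilon:\Gamma(T)\to\Gamma(D)$, and the maps
\[
\cV_n(\gamma_1,\dots,\gamma_n;v)=G_{n+1}(\gamma_1,\dots,\gamma_n,v),\qquad
\gamma_i\in\Gamma(T),\ v\in\Gamma(T(M)),
\]
form a morphism of $L_\infty$-modules from $\Gamma(T(M))$ to $\Gamma(D(M))$, on
which $\Gamma(T)$ acts through $\Upsilon$.
\end{lemma}

\begin{proof}[Proof of the lemma]
If $w$ arguments of $G_n$ lie in $\Gamma(T(M))$ and the others in $\Gamma(T)$,
then $\sigma$ multiplies the value by $2^w$. This value therefore lies in
$\Gamma(D)$ for $w=0$, and in $\Gamma(D(M))$ for $w=1$. For $w=0$, equation
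(\ref{linf}) says that $\Upsilon$ is an $L_\infty$-morphism. For $w=1$ it reads
\begin{align*}
\partial\cV_n(\gamma_1,\dots,\gamma_n;v)
={}&\sum_{i<k}\pm\cV_{n-1}([\gamma_i,\gamma_k],\dots;v)
+\sum_i\pm\cV_{n-1}(\dots,\widehat{\gamma_i},\dots;\gamma_i\cdot v)\\
&+\sum_{I\ne\emptyset}\pm\Upsilon_{|I|}(\gamma_I)\cdot\cV_{n-|I|}(\gamma_{I'};v),
\end{align*}
where $I'$ is the complement of $I$. This is the definition of a morphism of
$L_\infty$-modules.
\end{proof}

By naturality, $\Upsilon^{\cO\oplus M}$ commutes with $\sigma$ and restricts to
$\Upsilon^\cO$. Together with Proposition \ref{hkr}, the lemma thus gives the
conclusion of Theorem \ref{main} for the formality morphism $\Upsilon^\cO$. In
this case $\cV$ is even a morphism of sheaves, natural in $M$. We pass from
$\Upsilon^\cO$ to Calaque's $\Upsilon$ in Section \ref{compare}.

\section{Proof}

Fix a splitting $s$, and let $A$ be an $E$-algebra. No other global choice is
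made in Sections \ref{jets}--\ref{proof}, and every construction there commutes
with morphisms of $E$-algebras.

\subsection{The jet resolution}\label{jets}

Let $J=\mathcal Hom_\cO(U,A)$, with the commutative product
$(\phi\psi)(P)=\phi(P^{(1)})\psi(P^{(2)})$. Define the \emph{constants}
$c:A\to J$ and the \emph{Taylor map} $j:A\to J$ by
\[
c(a)(P)=P(1)\,a,\qquad j(a)(P)=P(a).
\]
Both are injective morphisms of algebras, and $(c(a)\phi)(P)=a\,\phi(P)$. For
$Q\in U$ and $\xi\in E$, put
\[
(Q\phi)(P)=\phi(PQ),\qquad (\nabla_\xi\phi)(P)=\xi(\phi(P))-\phi(\xi P).
\]

\begin{lemma}\label{two}
{\rm a)} The first formula makes $J$ an $E$-algebra, on which $U$ acts
$c(A)$-linearly. The map $j$ is a morphism of $E$-algebras.

{\rm b)} The operator $\nabla_\xi$ is a derivation of $J$ which commutes with $U$
and vanishes on $j(A)$. Moreover $\nabla_\xi c(a)=c(\xi a)$,
$\nabla_{f\xi}=c(f)\nabla_\xi$ and $[\nabla_\xi,\nabla_\eta]=\nabla_{[\xi,\eta]}$.
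\end{lemma}

\begin{proof}[Proof of the lemma]
The map $\nabla_\xi\phi$ is $\cO$-linear, since the two terms $\xi(f)\phi(P)$ in
$(\nabla_\xi\phi)(fP)$ cancel. The equalities $\Delta(P\xi)=\Delta(P)\Delta(\xi)$
and $\Delta(\xi P)=\Delta(\xi)\Delta(P)$ show that $\xi$ and $\nabla_\xi$ are
derivations. The equality $Pf=P^{(1)}(f)P^{(2)}$ shows that $f\in\cO$ acts as
multiplication by $j(f)$. Flatness follows by antisymmetrizing
\[
(\nabla_\xi\nabla_\eta\phi)(P)=\xi\eta(\phi(P))-\xi(\phi(\eta P))
-\eta(\phi(\xi P))+\phi(\eta\xi P).
\]
The remaining assertions are read off from the definitions.
\end{proof}

Given a local frame, put $y^i=\theta^i\circ s\in J$ and
$\partial_i=\partial/\partial y^i$. A change of frame transforms the $y^i$
linearly, with coefficients in $c(\cO)$.

\begin{lemma}\label{coord}
Locally $J=A[[y^1,\dots,y^r]]$, where $A$ is embedded by $c$, and
$\nabla_{e_i}y^k\equiv-\delta_i^k$ modulo $(y)$. Moreover $T(J)$ and $D(J)$ are
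the DGLAs of $A$-linear polyvector fields and polydifferential operators in the
variables $y$.
\end{lemma}

\begin{proof}[Proof of the lemma]
By (\ref{pbw}), the map $\phi\mapsto\sum_\alpha\phi(e^\alpha)t^\alpha/\alpha!$ is
an isomorphism of $A$-algebras $J\to A[[t^1,\dots,t^r]]$. It sends $y^i$ to $t^i$
plus terms of degree at least two. Hence $J=A[[y]]$, and the constant term of
$\phi$ is $\phi(1)$. The constant terms of $e_iy^k$ and $\nabla_{e_i}y^k$ are
therefore $\delta_i^k$ and $-\delta_i^k$.

Every derivation of $A[[y]]$ maps $(y)^{n+1}$ into $(y)^n$, and so is continuous.
Thus $e_i$ acts as $(e_iy^k)\partial_k$, and the matrix $(e_iy^k)$ is invertible.
The anchor is then an isomorphism of Lie--Rinehart algebras
$J\otimes E\to\bigoplus_kJ\partial_k$, which gives the last assertion.
\end{proof}

Let $R=\wedge E^*\otimes J$ be the de Rham complex of the flat connection
$\nabla$, the tensor product being formed through $c$. We write $\nabla$ for its
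differential. Letting $U$ act on the factor $J$ makes $R$ a differential graded
$E$-algebra. \emph{From now on $\cO$ acts on $R$ through $j$.} Section \ref{TD}
provides DGLAs $(T(R),\nabla)$ and $(D(R),\nabla+\partial)$, together with
injective morphisms of DGLAs
\[
j:T(A)\to T(R),\qquad j:D(A)\to D(R).
\]
Let $p:R\to A$ be $\phi\mapsto\phi(1)$ on $J$, and zero on forms of positive
degree. It is an $\cO$-linear morphism of algebras, and $pj=\mathrm{id}$.

\begin{proposition}\label{homotopy}
There is a natural $\cO$-linear map $h:R\to R$ of degree $-1$ such that $hj=0$
and $\nabla h+h\nabla=1-jp$.
\end{proposition}

\begin{proof}[Proof of the proposition]
We have a decomposition of complexes $R=j(A)\oplus R_+$, where $R_+=\ker p$. The
derivation $\iota=y^i\,\partial/\partial\theta^i$ of $R$ does not depend on the
frame. It is $J$-linear and takes values in $R_+$. As $\nabla$ vanishes on
$j(A)$, the operator
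\[
N=-(\nabla\iota+\iota\nabla)
\]
is $j(A)$-linear. It commutes with $\nabla$ and preserves $R_+$.

Locally, give order $1$ to the $y^i$ and $\theta^i$, and order $0$ to $c(A)$.
Then $R_+$ is the product of the components of positive order, and $\iota$
preserves the order. By Lemma \ref{coord}, $\nabla$ is the sum of
$-\theta^i\partial_i$ and of an operator raising the order. Hence $N$ is the sum
of the Euler operator $y^i\partial_i+\theta^i\partial/\partial\theta^i$, which is
multiplication by the order, and of an operator raising the order. It follows
that $N$ is invertible on $R_+$. Take $h=-\iota N^{-1}$ on $R_+$ and $h=0$ on
$j(A)$.
\end{proof}

Being $\cO$-linear, $h$ and $p$ act on $D(R)=R\otimes D$ through the first
factor. The differential $\partial$ acts through the second, so it anticommutes
with $h$. Writing $\mathbf d=\nabla+\partial$, we obtain on $D(R)$
\begin{equation}\label{contract}
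\mathbf dh+h\mathbf d=1-jp,\qquad hj=0 .
\end{equation}

\subsection{Kontsevich's result}

We use the local formality theorem in the following form; see
\cite[\S\S6, 7]{Ko} and \cite[Theorem 1]{D1}.

\begin{theorem}[Kontsevich]\label{K}
There is an $L_\infty$-morphism $K$ from the polyvector fields to the
polydifferential operators of $\R[[y^1,\dots,y^r]]$ with the following
properties.
\begin{enumerate}
\item[{\rm(a)}] For arguments of given degrees, $K_n(\gamma_1,\dots,\gamma_n)$ is
a fixed finite real linear combination of operators
$\partial^{\alpha_1}(\gamma_1^{I_1})\cdots\partial^{\alpha_n}(\gamma_n^{I_n})\,
\partial^{\beta_1}\otimes\dots\otimes\partial^{\beta_m}$, where the $\gamma_i^I$
are the components of $\gamma_i$.
\item[{\rm(b)}] $K_1=\HKR$, and $K$ is $GL_r(\R)$-equivariant.
\item[{\rm(c)}] For $n\ge2$, $K_n$ vanishes if all its arguments are vector
fields.
\item[{\rm(d)}] For $n\ge2$, $K_n$ vanishes if one of its arguments is a linear
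vector field.
\end{enumerate}
\end{theorem}

Let $(\Omega,d)$ be a commutative differential graded $\R$-algebra. By (a), the
$K_n$ extend to $\Omega$-multilinear, $(y)$-adically continuous maps on the
polyvector fields of $\Omega[[y]]$. These maps commute with the action of $d$ on
coefficients. The $L_\infty$ equations and properties (c) and (d) remain true,
since it is enough to check them on monomials. We thus obtain an
$L_\infty$-morphism for the differentials $d$ and $d+\partial$.

\subsection{Proof of the formality theorem}\label{proof}

\begin{proposition}\label{F}
There is a natural $L_\infty$-morphism of sheaves $F^A:T(A)\to D(R)$ with
$pF^A_1=\HKR$.
\end{proposition}

\begin{proof}[Proof of the proposition]
Choose a local frame. Then $R=\Omega[[y]]$, where
$(\Omega,d)=\wedge E^*\otimes A$ is the de Rham complex of $A$. By Lemma
\ref{coord}, $K$ defines an $L_\infty$-morphism from $(T(R),d)$ to
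$(D(R),d+\partial)$.

Put $B=\nabla(y^k)\,\partial_k$. This is a $1$-form with values in vector fields,
and $\nabla=d+B$ as derivations of $R$. The equalities $\nabla^2=d^2=0$ give
$dB+\frac12[B,B]=0$. Let us view the elements of $T(J)$ and $D(J)$ as multilinear
operators on $J$. Since $\nabla_\xi$ is a derivation commuting with $U$, its
action on the first factor of $J\otimes T$ or $J\otimes D$ is the commutator with
$\nabla_\xi$. Therefore
\[
\nabla=d+[B,-]\quad\text{on $T(R)$ and on $D(R)$.}
\]
Now twist $K$ by $B$. The sums are finite because forms of degree greater than
$r$ vanish, and $\sum_k\frac1{k!}K_k(B^k)=B$ by (c). So (\ref{twist}) gives an
$L_\infty$-morphism
\[
K^B:(T(R),\nabla)\longrightarrow(D(R),\nabla+\partial).
\]

A change of frame replaces $y$ by $y'=uy$, where $u$ is a smooth function with
values in $GL_r(\R)$. This does not change $K$: on monomials with real
coefficients, apply (b) at each point of $X$, and then extend by
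$\Omega$-multilinearity and continuity. The difference $B'-B=d-d'$ vanishes on
$\Omega$ and sends $y'$ to $(du)y$, so it is a $1$-form with values in linear
vector fields. By (d), it does not contribute to (\ref{twist}). The local
morphisms $K^B$ therefore glue, and we set $F^A=K^B\circ j$.

The terms of $K^B_1$ containing $B$ have positive form degree, so $p$ kills them.
Hence $pF^A_1=p\,\HKR\,j=\HKR$.
\end{proof}

\begin{lemma}\label{sharp}
Let $\fg$ be a graded Lie algebra, with zero differential. To each
$L_\infty$-morphism $G:\fg\to\Gamma(D(R))$ one can associate an
$L_\infty$-morphism $G^\sharp:\fg\to\Gamma(D(A))$ with $G_1^\sharp=pG_1$,
naturally in $\fg$ and $A$. If $G=jH$, then $G^\sharp=H$. The same holds for
morphisms of sheaves.
\end{lemma}

\begin{proof}[Proof of the lemma]
Suppose that $G_1,\dots,G_{n-1}$ take values in the image of $j$, which is a
sub-DGLA. By (\ref{linf}), so does $\mathbf dG_n$, and hence $h\mathbf dG_n=0$.
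Replace $G$ by $e^g\cdot G$, where $g=hG_n$ is concentrated in arity $n$. By
(\ref{gauge}) and (\ref{contract}), this leaves $G_1,\dots,G_{n-1}$ unchanged and
replaces $G_n$ by
\[
G_n-\mathbf dhG_n=jpG_n .
\]
Do this for $n=1,2,\dots$ in turn. The $n$-th coefficient no longer changes after
step $n$, so the process converges to an $L_\infty$-morphism of the form
$jG^\sharp$. As $j$ is an injective morphism of DGLAs, $G^\sharp$ is an
$L_\infty$-morphism. Every step is natural, and every $g$ is zero if $G=jH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{natural}]
Take $\Upsilon^A=(F^A)^\sharp$.
\end{proof}

\subsection{The case of Calaque's morphism}\label{compare}

Let us recall how $\Upsilon$ is defined in \cite[\S\S2, 3]{C}. One starts from a
flat Fedosov connection $\nabla^{\rm F}$ on $\cW=\widehat S(E^*)=\cO[[y]]$, and
from the morphism of algebras $\mu$ which identifies $U$ with the fiberwise
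differential operators commuting with $\nabla^{\rm F}$. Here $\mu(f)$ is a
function and $\mu(\xi)$ is a vector field. For $w\in\cW$, writing $w_0$ for the
value at $y=0$, one has
\[
\mu(f)_0=f,\qquad(\mu(e_i)w)_0=(\partial_iw)_0,\qquad
(\nabla^{\rm F}_\xi w)_0=\xi(w_0)-(\mu(\xi)w)_0 .
\]
The map $\mu$ embeds $T$ and $D$ in the forms with values in fiberwise polyvector
fields and operators. With $B$ the connection form of $\nabla^{\rm F}$, one
obtains $\Upsilon$ by deforming $K^B\circ\mu$ until it takes values in
$\mu(\Gamma(D))$, or by composing it with a homotopy inverse of $\mu$. In either
case $\mu\Upsilon$ is homotopic to $K^B\circ\mu$.

\begin{lemma}\label{same}
For a suitable splitting $s$, the morphism $j\Upsilon$ is homotopic to $F^\cO$ on
global sections.
\end{lemma}

\begin{proof}[Proof of the lemma]
Take $A=\cO$, and define $\chi:\cW\to J$ by $\chi(w)(P)=(\mu(P)w)_0$. Since the
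$\mu(\xi)$ are derivations, $\chi$ is a morphism of algebras. It sends a constant
$f$ to $c(f)$, and it carries the operator $\mu(Q)$ to the action of $Q$. The last
formula above, applied to $\mu(P)w$, gives
$\chi\nabla^{\rm F}_\xi=\nabla_\xi\chi$.

The map $s(P)=\chi(y^i)(P)\,e_i$ is a splitting. In the coordinates of Lemma
\ref{coord} attached to this splitting, $\chi$ is the identity of $\cO[[y]]$. It
thus identifies $\nabla^{\rm F}$ with $\nabla$, the embeddings $\mu$ with $j$, and
$K^B\circ\mu$ with $F^\cO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $s$ as in Lemma \ref{same}, and write $j\Upsilon=e^g\cdot F^\cO$. Let
$A=\cO\oplus M$. Extend $g$ to $\Gamma(T(A))$ by making it vanish whenever an
argument lies in $\Gamma(T(M))$, and view its values in the resolution attached to
$A$ by means of $\cO\subset A$. Then $G=e^g\cdot F^A$ commutes with $\sigma$ and
restricts to $j\Upsilon$ on $\Gamma(T)$. By (\ref{gauge}), $G_1=F^A_1$ on
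$\Gamma(T(M))$.

By Lemma \ref{sharp}, $G^\sharp$ commutes with $\sigma$ and restricts to
$\Upsilon$, and its first coefficient on $\Gamma(T(M))$ is $pF^A_1=\HKR$. Lemma
\ref{weights} now gives $\cV$, which is a quasi-isomorphism by Proposition
\ref{hkr}.
\end{proof}

\section{Applications}\label{appl}

We first recover the comparison of Poisson and Hochschild cohomology of
\cite[\S5]{Ch}. Let $\pi\in\hbar\,\Gamma(\wedge^2E)[[\hbar]]$ satisfy
$[\pi,\pi]=0$, and put $\Pi=1\otimes1+\sum_{n\ge1}\frac1{n!}\Upsilon_n(\pi^n)$.

\begin{corollary}\label{poisson}
The map $v\mapsto\sum_{n\ge0}\frac1{n!}\cV_n(\pi^n;v)$ is a quasi-isomorphism from
$\bigl(\Gamma(T(M))[[\hbar]],\pi\cdot\bigr)$ to
$\bigl(\Gamma(D(M))[[\hbar]],\Pi\cdot\bigr)$.
\end{corollary}

\begin{proof}[Proof of the corollary]
The equations for $\cV$ show that it is a morphism of complexes. Both complexes
are $\hbar$-adically complete and torsion free, and modulo $\hbar$ the map is the
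quasi-isomorphism $\cV_0$.
\end{proof}

\noindent{\bf Remark.}
Theorem \ref{main} does not hold for every $L_\infty$-quasi-isomorphism
$\Gamma(T)\to\Gamma(D)$ extending $\HKR$. Let $X$ be a point and let $E$ be the
abelian Lie algebra with basis $e_1,e_2,e_3$. Let $M=\R$, with $e_1,e_2$ acting
by $0$ and $e_3$ by $1$. The bracket of $T$ is zero, so there is an
$L_\infty$-automorphism $\Phi$ of $T$ with $\Phi_1=\mathrm{id}$ which sends
$\pi=\hbar\,e_1\wedge e_2$ to $\pi'=\pi+\hbar^2e_1\wedge e_3$. If the theorem held
for $\Upsilon\Phi$ as well as for $\Upsilon$, the corollary would show that
$\pi\cdot$ and $\pi'\cdot$ have isomorphic cohomology on $T(M)[[\hbar]]$. But the
first differential is zero. The second is $\pm\hbar^2e_1\wedge-$, and its
cohomology is killed by $\hbar^2$.

\end{document}
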